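\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\calf}{{\cal F}}
\newcommand{\cale}{{\cal E}}
\newcommand{\calh}{{\cal H}}
\newcommand{\calm}{{\cal M}}
\newcommand{\calt}{{\cal T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\jp}{\langle p\rangle}
\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{20mm}
\begin{center}
{\Large\bf Exact solutions of the renormalized nonequilibrium
dynamics of fermions in a flat FRW universe}

\vspace{20mm}
{\bf Abstract}
\end{center}
We prove existence theorems for the renormalized one-loop equations of a
Dirac field coupled to a homogeneous inflaton and to a flat FRW metric.
The trace anomaly, the $R^2$ term and the full nonlocal back reaction are
kept. The initial value problem has a unique maximal solution. The initial
singularities can be removed to all orders, self-consistently and at any
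coupling. Our main result concerns weak coupling. For a nondegenerate
classical solution on a compact time interval of any length we construct
exact solutions on the whole interval, with pure Hadamard states, which are
jointly smooth in time and in $\hbar$ and reduce to the classical one at
$\hbar=0$. They contain no runaway component, and order-reduced
perturbation theory is their asymptotic expansion. The proof rests on the
fact that a small smooth change of the fermion condensate can be produced
exactly by a Bogoliubov transformation.
\end{titlepage}

\section{Introduction}

An oscillating inflaton produces fermions efficiently, in spite of Pauli
blocking \cite{BHPferm,GreeKo,GiuPe}; see \cite{Logan} for a recent
analysis. The back reaction of these quanta on the inflaton and on the
scale factor requires renormalization. The renormalized one-loop equations
for a flat FRW universe were obtained by Baacke and P\"atzold \cite{BP}.
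They also removed the two leading singularities at the initial time by a
Bogoliubov transformation. Its parameters involve the second derivative of
the effective mass, which in turn depends on the state, and this
self-consistency problem was left open. The back reaction was later
renormalized by adiabatic subtraction as well \cite{dRFNT}. These works
formulate the equations, but do not show that they have solutions.

More is known for scalar quanta. For conformal coupling, local and maximal
solutions were constructed in \cite{Pin,PinSie}. For general coupling,
Meda, Pinamonti and Siemssen \cite{MPS} obtained short-time solutions of
finite differentiability. Gottschalk and Siemssen \cite{GS} obtained smooth
solutions with Hadamard states for a nonempty set of initial data, and
maximal or global ones for vacuum-like data. Massless fields are treated in
\cite{GRS,KM}, and linearized equations in \cite{MP,GMMPS}.

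These theorems are formulated at fixed $\hbar$. They do not say whether a
solution stays near the classical evolution that it is supposed to correct.
This is far from obvious, since the equations have runaway modes, which come
from the higher curvature terms \cite{Hor} and from the Landau pole of the
Yukawa theory \cite{BdVHM}. Their growth rates diverge as the coupling is
switched off. The usual remedy is to expand in $\hbar$ and to reduce the
order of the equations \cite{PS,FW}, but this gives approximate solutions
only. Ju\'arez-Aubry, Kay, Miramontes and Sudarsky \cite{JKMS} have proposed
to call an {\em exact} solution physical if it is jointly smooth in the
coordinates and in $\hbar$ at $\hbar=0$. Taking a scalar field as their
model, they conjectured that such solutions have an initial value
formulation with the classical number of gravitational data; see also
\cite{JArev}. We are not aware of an existence proof for them, for any spin,
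apart from stationary or de Sitter configurations and cases where the back
reaction is local.

Here we construct physical solutions for the model of \cite{BP}, around any
nondegenerate classical solution and on any compact time interval. The
interval may contain an inflationary stage and any finite number of inflaton
oscillations, and fermion production is treated nonperturbatively. This is
statement (III) in section 7. On the way we prove that the initial value
problem is uniquely solvable, with a continuation criterion (statement (I)),
and that the initial singularities can be removed self-consistently to all
orders (statement (II)).

Several ingredients are taken from earlier work. Sections 2 and 3 only
rewrite the equations of \cite{BP}, using pseudospins \cite{And}. The
inversion of a logarithmic kernel in section 4 is the idea of \cite{MPS},
adapted to fermions. Reference states are defined by deformation \cite{FNW},
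as in the ``tow-in'' of \cite{GS}. The state has been adjusted before in
order to meet finitely many conditions, namely the initial constraint
\cite{MPS} or the equations of a static universe \cite{San}. The new step is
to adjust it so that the condensate becomes a {\em prescribed function of
time}. The unstable nonlocal equation then never has to be integrated
forward.

We proceed as follows. Section 2 introduces the model and section 3 its
renormalized equations. The initial value problem is solved in section 4.
In section 5 we show how the condensate is controlled by the state. This is
applied to the initial singularity in section 6 and to the loop expansion in
section 7. We conclude in section 8. Three technical steps are carried out
in the appendices.

\section{Lagrangian and equations of motion}

We use conformal time, $ds^2=a^2(\tau)(d\tau^2-d{\bf x}^2)$, so that
$R=6a''/a^3$. Comoving coordinates and momenta are dimensionless. The
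inflaton $\phi(\tau)$ has a smooth potential ${\cal V}$ and the curvature
couplings $\xi R\phi^2/2+\zeta R\phi$. As in \cite{BP}, its own fluctuations
are not included. The classical Lagrangian per comoving volume is
\begin{equation}
L_0=-3a'(aW)'+\tfrac12a^2\phi'^2-a^4{\cal V}(\phi)\;,\qquad
W=\frac1\kappa-\xi\phi^2-2\zeta\phi\;,
\end{equation}
with $\kappa=8\pi G$. The fermion has a mass $m_f$ and a Yukawa coupling
$g\ne0$. The field $a^{3/2}\psi$ obeys the flat Dirac equation with the mass
\begin{equation}
m(\tau)=a\,(m_f+g\phi)\;.
\end{equation}
We take $q=(a,m)$ as coordinates. Then
$L_0=\frac12q'\cdot\calm(q)q'-a^4{\cal V}$, and the classical Friedmann
equation is $\frac12q'\cdot\calm q'+a^4{\cal V}=0$. In the coordinates
$(a,\phi)$ the kinetic matrix has the determinant $-3a^2(2W+3W_\phi^2)$,
where $W_\phi=dW/d\phi$. So if
\begin{equation}\label{nondeg}
a>0\;,\qquad 2W+3W_\phi^2\ne0\;,
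\end{equation}
then $\calm$ is invertible and
\begin{equation}\label{Maa}
(\calm^{-1})_{aa}=-\frac1{3(2W+3W_\phi^2)}\ne0\;.
\end{equation}
This element is the same in both coordinate systems. The second condition
in \eqref{nondeg} holds whenever the effective Newton constant is positive.

For given momentum and helicity the Dirac Hamiltonian is unitarily
equivalent to $B\cdot\sigma$, with $B=(p,0,m)$ and $\gamma^0=\sigma_3$. We
consider homogeneous, isotropic, quasi-free states with the one-particle
density matrix $(1-n\cdot\sigma)/2$ for both helicities. Here
$n(p,\tau)\in\RR^3$ and $|n|\le1$, with equality for pure states. A
Bogoliubov transformation rotates $n$, and the occupation number is
$(1-n\cdot B/|B|)/2$. The Dirac equation becomes
\begin{equation}\label{bloch}
n'=2B\times n\;,\quad\mbox{i.e.}\quad
n_1'=-2mn_2\;,\;\; n_2'=2mn_1-2pn_3\;,\;\; n_3'=2pn_2\;.
\end{equation}
We denote the unit vectors of $\RR^3$ by $e_i$ and the propagator of
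\eqref{bloch} by $O_p(\tau,s)$. It is entire in $p$ and orthogonal for real
$p$. By Duhamel's formula the propagators for two masses $m,\tilde m$ obey
\begin{equation}\label{duh}
|O_p(\tau,s)-\tilde O_p(\tau,s)|\le2\int_s^\tau|m-\tilde m|\;.
\end{equation}
In the same way, if $m$ is smooth in $\tau$ and in some parameters
$\epsilon$, then
\begin{equation}\label{crude}
|\partial_\tau^j\partial_\epsilon^lO_p(\tau,s)|\le C_{jl}\jp^j\;,
\qquad\jp=\sqrt{1+p^2}\;,
\end{equation}
locally uniformly in $\tau$, $s$ and $\epsilon$.

\section{Renormalization}

The condensate and the comoving energy of the rescaled field are the
integrals of $-2n_3$ and $-2B\cdot n$ with the measure $d^3p/(2\pi)^3$. We
introduce
\begin{equation}
w=m''+2m^3
\end{equation}
and the subtracted integrals
\begin{align}
\calf_\Lambda&=-\frac1{\pi^2}\left[\int_0^\Lambda\!dp\,p^2n_3
-\frac{m\Lambda^2}2+\frac w4\ln\Lambda\right],\\
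\cale_\Lambda&=-\frac1{\pi^2}\left[\int_0^\Lambda\!dp\,p^2B\cdot n
-\frac{\Lambda^4}4-\frac{m^2\Lambda^2}4
+\frac{m'^2+m^4}8\ln\Lambda\right].
\end{align}
Their limits for $\Lambda\to\infty$ are called $\calf$ and $\cale$. From
\eqref{bloch} we have exactly
\begin{equation}\label{balance}
\cale_\Lambda'=m'\calf_\Lambda\;.
\end{equation}

The covariantly renormalized quantities differ from $\calf$ and $\cale$ by
local terms. These derive from a Lagrangian
\begin{align}
L_1&=\alpha\,(a''/a)^2+\ell(q,q')\;,\\
\ell&=\frac{\ln(a\mu)}{8\pi^2}(m'^2-m^4)
+\frac{m^2}{16\pi^2}\frac{a'^2}{a^2}+\beta\frac{a'^4}{a^4}+\ell_{\rm fin}\;.
\end{align}
The terms with $\alpha$ and $\beta$ contain the $R^2$ coupling and the trace
anomaly, and $\ell_{\rm fin}$ is a finite renormalization of $L_0$.

To compare with \cite{BP} one cuts off the subtracted integrals of that
paper at $\Lambda$. In its notation, elementary integration gives
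\begin{equation}
\calf_{\rm sing}+\calf_{\rm fin}+2wL_f+\frac{m\,m_0^2}{4\pi^2}
=\calf+\frac w{4\pi^2}\ln(a\mu)\;,\qquad\mu=\frac{eM}2\;.
\end{equation}
Its $\overline{MS}$ scheme then corresponds to
$\ell_{\rm fin}=-a^2Rm^2/144\pi^2$, up to a total
derivative.\footnote{The mass-dependent terms of the energy density agree as
well, except that we find the opposite sign for the constant
$m_0^4/32\pi^2$. A constant can be included in $\ell$ in any case.}
In what follows $\alpha$ is any real number and $\ell$ is any function that
is smooth for $a>0$. So our results hold in every scheme.

With $S=\int d\tau\,L$ and $L=L_0+\hbar L_1$, the renormalized equations are
\eqref{bloch} and
\begin{equation}\label{sys}
\frac{\delta S}{\delta a}=0\;,\qquad
\frac{\delta S}{\delta m}=\hbar\calf\;,\qquad
\calh+\hbar\cale=0\;.
\end{equation}
Here $\calh$ is the energy function of $L$,
\begin{equation}\label{Hdef}
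\calh=\Big(q'\cdot\frac\partial{\partial q'}-1\Big)(L_0+\hbar\ell)
+\hbar\alpha\left[\Big(\frac{a''}a\Big)^2
-2a'\Big(\frac{a''}{a^2}\Big)'\right].
\end{equation}
The second equation in \eqref{sys} is the inflaton equation and the third is
the Friedmann equation. The first is the trace of the Einstein equations,
with the condensate eliminated by means of the second. It is local because
$a$ is varied at fixed $m$. Since $\calh'=-q'\cdot\delta S/\delta q$,
Eq.~\eqref{balance} shows that the Friedmann equation has to be imposed at
$\tau=0$ only.

The parameter $\hbar$ counts fermion loops, and it can be absorbed into the
couplings. Small $\hbar$ means that $\kappa$, $g^2$ and the inflaton
self-coupling are small, at fixed masses, fixed $g\phi$ and fixed expansion
rate. The mode equation \eqref{bloch} is not expanded in this limit.

\section{The initial value problem}

In this section $\hbar>0$ is fixed. By a solution we mean one with
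$m\in C^2$ and $a\in C^4$, or $a\in C^2$ if $\alpha=0$. At this regularity
the limit defining $\calf$ is understood as locally uniform convergence of
$\int_0^\tau\calf_\Lambda$ to $\int_0^\tau\calf$. As $m'\in C^1$, this is
enough to pass to the limit in the integrated form of \eqref{balance}.

We first reduce the local terms to first order. For $\alpha\ne0$ let
$y=(a,a',a'',a''',m,m')$ and $\Omega=\{a>0\}$. For $\alpha=0$ let $y=(q,q')$
and $\Omega=\{a>0,\ \partial^2L/\partial a'^2\ne0\}$. In both cases we can
solve $\delta S/\delta a=0$ for the highest derivative of $a$. The first two
equations in \eqref{sys} become
\begin{equation}\label{ode}
y'=f_0(y)+f_1(y)w\;,\qquad\calf=c_0(y)+c_1(y)w\;,
\end{equation}
with $f_i$ and $c_i$ smooth on $\Omega$.

Next we split off the leading behavior of the modes,
\begin{equation}\label{split}
n=\Big(1-\frac{m^2}{2p^2}\,,\;\frac{m'}{2p^2}\,,\;\frac mp\Big)
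-\frac{w_0}{4p^3}\,\theta(p-1)\,e_3+\frac u{p^2}\;,
\end{equation}
with a constant $w_0$. We call the initial state {\em regular} if
$u(\cdot,0)\in L^1(0,\infty)$ for some $w_0$, and if $\cale(0)$ exists. The
instantaneous vacuum $B/|B|$ lacks the terms in $m'(0)$ and $m''(0)$. They
are the ones supplied by the Bogoliubov transformation of \cite{BP}.

With $h=w-w_0$, inserting \eqref{split} into \eqref{bloch} gives the exact
equation
\begin{equation}
u'=2B\times u-\tfrac12\left[h+w_0\,\theta(1-p)\right]e_2\;.
\end{equation}
Also $-4\pi^2\calf_\Lambda=4\int_0^\Lambda u_3\,dp+h\ln\Lambda$ for
$\Lambda>1$. Duhamel's formula therefore yields
\begin{align}\label{Flam}
-4\pi^2\calf_\Lambda(\tau)={}&D_\Lambda(\tau)
-2\int_0^\tau\!ds\,G_\Lambda(\tau,s)h(s)\nonumber\\
&-\int_0^\tau\!dt\,\frac{1-\cos2\Lambda t}t\,h(\tau-t)+h(\tau)\ln\Lambda\;,
\end{align}
where
\begin{align}
D_\Lambda&=4\int_0^\Lambda\!dp\,[O_p(\tau,0)u(p,0)]_3
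-2w_0\int_0^1\!dp\int_0^\tau\!ds\,O_p(\tau,s)_{32}\;,\\
G_\Lambda&=\int_0^\Lambda\!dp\,
\left[O_p(\tau,s)_{32}-\sin2p(\tau-s)\right].\label{Gdef}
\end{align}
$D_\Lambda$ converges uniformly to a continuous function $D$. It obeys
$|D|\le4\|u(\cdot,0)\|_{L^1}+2|w_0|\tau$ and is Lipschitz in $m$ by
\eqref{duh}. In Appendix A we show that $G_\Lambda$ converges uniformly to a
continuous kernel $G$, which is bounded and Lipschitz in $m$ on bounded
subsets of $C^1$.

The integral over $[0,\tau]$ of the second line of \eqref{Flam} is the
convolution of $h$ with $-\gamma_E-\ln2t+{\rm Ci}(2\Lambda t)$. The cosine
integral tends to zero in $L^1_{\rm loc}$. Hence the second equation in
\eqref{ode} is equivalent to $k*h=1*\Psi[h]$, where $k=-\gamma_E-\ln2t$ and
\begin{equation}
\Psi[h]=-4\pi^2\left[c_0(y)+c_1(y)(w_0+h)\right]-D
+2\int_0^\tau\!ds\,G(\tau,s)h(s)\;.
\end{equation}
Here $y$, and with it $m$, $D$ and $G$, is computed from $h$ by the first
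equation in \eqref{ode}.

As in \cite{MPS} we invert the logarithmic kernel. The Laplace transform of
$k$ is $\sigma^{-1}\ln(\sigma/2)$. The positive function
\begin{equation}
K(t)=2\int_0^\infty\!dx\,\frac{(2t)^{x-1}}{\Gamma(x)}
\end{equation}
has the transform $1/\ln(\sigma/2)$ for $\sigma>2$. So $K$ is locally
integrable and $K*k=1$, and our equation is equivalent to
\begin{equation}\label{fix}
h=K*\Psi[h]\;.
\end{equation}

Suppose a continuous solution is known on $[0,T_1]$. For $T_1=0$ this just
means $h(0)=0$. Consider its continuous extensions to $[0,T_1+\delta]$ with
$|h(\tau)-h(T_1)|\le1$ for $\tau\ge T_1$. For small $\delta$ they keep $y$ in
a compact subset of $\Omega$. On this set $\Psi$ is causal, bounded and
Lipschitz in the supremum norm, uniformly in $\delta$. The contribution of
$[0,T_1]$ to \eqref{fix} is continuous in $\tau$ and equals $h(T_1)$ at
$\tau=T_1$. The rest carries a factor $\int_0^\delta K$, which tends to zero.
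So \eqref{fix} is a contraction of this set for small $\delta$. This gives a
unique solution on a maximal interval $[0,T_*)$.

Assume now that $T_*<\infty$ and that $y$ stays in a compact subset of
$\Omega$. Then $m$ is bounded in $C^1$, and therefore
$|\Psi(\tau)|\le C(1+\sup_{s\le\tau}|h(s)|)$. In the norm
$\|h\|=\sup e^{-\sigma\tau}|h|$, on any closed subinterval $[0,T_1]$, we find
\begin{equation}
\|h\|\le\frac C{\ln(\sigma/2)}\,(1+\|h\|)\;.
\end{equation}
Taking $\sigma$ large shows that $h$ and $\Psi$ are bounded on $[0,T_*)$.
Then $h=K*\Psi$ extends continuously to $T_*$ and can be continued, which is
a contradiction. We have shown:

\medskip\noindent
{\bf (I)} {\em Let $y(0)\in\Omega$ and a regular initial state satisfy the
Friedmann equation at $\tau=0$. Then \eqref{bloch} and \eqref{sys} have a
unique maximal solution with $y\in\Omega$. It exists for all $\tau\ge0$
unless $y$ leaves every compact subset of $\Omega$ in finite time.}
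\medskip

The result gives no closeness to the classical motion. For orientation, freeze
$a$ and keep only the highest derivatives in the inflaton equation. Its symbol
then vanishes at $\sigma\sim a\mu\exp(4\pi^2/\hbar g^2)$, the Landau pole. The
constant $C$ above is accordingly of order $1/\hbar$. Nor does the result give
smoothness, since $m''$ is only shown to be continuous. For both purposes the
state has to be chosen with more care.

\section{The initial state}

We fix $T>0$ and a linear extension $f\mapsto\bar f$ of functions on $[0,T]$
to functions on $\RR$ supported in $[-\frac12,T+\frac12]$. We choose it
continuous in all $C^k$ norms and all Sobolev norms $H^k$, $k\ge0$
\cite{See}. For smooth $m$ on $[0,T]$ we compute $O_p$ with $\bar m$ and put
\begin{equation}\label{had}
n(p,\tau)=O_p(\tau,-1)\,\nu(p)\;.
\end{equation}
Here $\nu$ is a continuous field of unit vectors such that $\nu-e_1$
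decreases faster than any power of $p$. Near $\tau=-1$ the two-point function
then differs from that of the massless vacuum by a smooth kernel. This is the
standard deformation construction of pure {\em Hadamard states}
\cite{FNW,Hol,SV}, and we use that name for the states \eqref{had}.

We need only their behavior at large $p$. Let $m$ depend smoothly on $\tau$
and on finitely many parameters $\epsilon$, and let $e_+=e_3+ie_2$. In
Appendix A we derive the expansions
\begin{equation}\label{wkb}
O_p(\tau,-1)e_1\sim\sum_{j\ge0}\frac{N_j}{p^j}\;,\qquad
O_p(\tau,-1)e_+\sim e^{2ip(\tau+1)}\sum_{j\ge0}\frac{Z_j}{p^j}\;.
\end{equation}
The coefficients are smooth in $(\tau,\epsilon)$. If the sums are truncated at
$j=J$, the derivatives $\partial_\tau^k\partial_\epsilon^l$ of the remainders
are $O(p^{k-J})$. One has $Z_0=e_+$ and $e_1\cdot Z_1=-\bar m$. On $[0,T]$ the
first series gives
\begin{align}
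p^2n_3&=mp-\frac w{4p}+O(p^{-2})\;,\label{n3}\\
p^2B\cdot n&=p^3+\frac{m^2p}2-\frac{m'^2+m^4}{8p}+O(p^{-2})\;.\label{Bn}
\end{align}
As $J$ is arbitrary, these relations may be differentiated any number of
times. Hence Hadamard states are regular, and $\calf[m,\nu]$ and $\cale[m,\nu]$
are smooth in $(\tau,\epsilon)$.

We call a Hadamard state {\em admissible} if one of the following holds:
\begin{itemize}
\item[(a)] $\nu(p)$ fails to be real analytic at some $p>0$;
\item[(b)] $\nu\equiv e_1$ and $m(0)\ne0$.
\end{itemize}
Case (b) is the in-vacuum of the extended mass. Case (a) can be reached from
any Hadamard state by an arbitrarily small change in an arbitrarily small
momentum range. If $m'(0)\ne0$ it includes every Hadamard state that agrees at
$\tau=0$ with the instantaneous vacuum for small $p$. Indeed, analyticity
would force $n_2(p,0)\equiv0$, whereas $n_2\sim m'/2p^2$.

We now take a family $m_\epsilon$ and a state $\nu$ that is admissible at
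$\epsilon=0$. We look for another Hadamard state $\tilde\nu$ such that
\begin{equation}\label{goal}
\calf[m_\epsilon,\tilde\nu]=\calf[m_\epsilon,\nu]+\rho\;\;\mbox{on }[0,T]\;,
\qquad
\cale[m_\epsilon,\tilde\nu](0)=\cale[m_\epsilon,\nu](0)+\Delta\;,
\end{equation}
for a given real function $\rho$ and a given number $\Delta$. The subtractions
do not depend on the state. So \eqref{goal} reads
$\calt_\epsilon(\tilde\nu-\nu)=(\rho,\Delta)$, with the linear map
\begin{equation}
\calt_\epsilon b=-\frac1{\pi^2}\int_0^\infty\!dp\,p^2
\Big(e_3\cdot O_p(\tau,-1)b(p)\,,\;B(p,0)\cdot O_p(0,-1)b(p)\Big)\;.
\end{equation}
Let $X_k$ be the Banach space of continuous functions of $p$ with the norm
\begin{equation}
\|b\|_k=\|\jp^{k+2}b\|_{L^2}+\|\jp^{k+2}b\|_{L^\infty}\;.
\end{equation}
Products obey $\|bb'\|_{k+2}\le\|b\|_k\|b'\|_0$. By \eqref{crude} and the
Schwarz inequality,
\begin{equation}\label{Tbound}
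\calt_\epsilon:\;X_{k+2}\to C^{k+1}[0,T]\times\RR
\end{equation}
is bounded and depends smoothly on $\epsilon$, for every $k\ge0$.

{\em An approximate inverse.} At large $p$ the first component of
$\calt_\epsilon$ is essentially a Fourier transformation. Let $\chi(p)$ be
smooth, with $\chi=0$ for $p\le1$ and $\chi=1$ for $p\ge2$. For real $f$ on
$[0,T]$ we define
\begin{equation}
\hat f(p)=\frac1\pi\int\!d\tau\,\bar f(\tau)e^{-2ip\tau}\;,\qquad
Qf=-\frac{2\pi^2\chi(p)}{p^2}\,{\rm Re}\left[\hat f(p)e^{-2ip}e_+\right].
\end{equation}
Since $\bar f$ has compact support, $Q:H^k\to X_k$ is bounded. The first
component of $\calt_\epsilon Qf$ is
\begin{equation}
2\,{\rm Re}\int_0^\infty\!dp\,\chi\hat f\,e^{-2ip}\,e_3\cdot O_p(\tau,-1)e_+\;.
\end{equation}
We insert \eqref{wkb} with $J=k+2$. The term $j=0$, read in the $L^2$ sense,
gives $f$ up to a smooth contribution from $p\le2$. The terms with $j\ge1$ map
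$H^k$ to $H^{k+j}$ by Plancherel's theorem. The remainder maps $L^2$ to
$C^{k+1}$ by the Schwarz inequality.

In the second component the terms of order $p^0$ cancel, because
$e_1\cdot Z_1=-m$. So $B\cdot O_pe_+=O(1/p)$, which is square integrable at
large $p$. Altogether
\begin{equation}\label{param}
\calt_\epsilon Qf=(f+{\cal K}_\epsilon f\,,\;\omega_\epsilon(f))\;,
\end{equation}
where ${\cal K}_\epsilon:H^k\to H^{k+1}$ and $\omega_\epsilon:L^2\to\RR$ are
bounded and smooth in $\epsilon$.

{\em Absence of obstructions.} Let $Pb=b-(\nu\cdot b)\nu$. We claim that the
vectors $\calt_0Pb$, with $b$ continuous and compactly supported in $p>0$, are
dense in $L^2[0,T]\times\RR$. Let $(\varphi,c)$ be orthogonal to all of them.
Then
\begin{equation}
V(p)=\int_0^T\!d\tau\,\varphi(\tau)\,O_p(\tau,-1)^{\sf T}e_3
+c\,O_p(0,-1)^{\sf T}B(p,0)
\end{equation}
is parallel to $\nu(p)$ for every $p>0$. From \eqref{bloch} we have
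$\partial_\tau(O_p^{\sf T}B)=\bar m'\,O_p^{\sf T}e_3$, so that
\begin{equation}\label{V}
V(p)=\int_{-1}^T\!d\tau\,\tilde\varphi(\tau)\,O_p(\tau,-1)^{\sf T}e_3
+c\,p\,e_1\;.
\end{equation}
Here $\tilde\varphi=c\,\bar m'$ for $\tau<0$ and $\tilde\varphi=\varphi$ for
$\tau\ge0$.

The function $V$ is entire. If it does not vanish identically, then near any
$p_0>0$ we can write $V=(p-p_0)^jV_1$ with $V_1(p_0)\ne0$. By continuity
$\nu=\pm V_1/|V_1|$ there, with a fixed sign, and $\nu$ is analytic. In case
(a) we conclude that $V\equiv0$. In case (b) $V$ is parallel to $e_1$. In both
cases $e_+\cdot V=0$, that is,
\begin{equation}\label{orth}
\int_{-1}^T\!d\tau\,\tilde\varphi(\tau)\,e_3\cdot O_p(\tau,-1)e_+=0
\end{equation}
for $p>0$, and hence for all $p$. In Appendix B we show that this implies
$\tilde\varphi=0$. Thus $\varphi=0$. In case (a) Eq.~\eqref{V} now gives $c=0$.
In case (b) the same follows from $c\,m(0)=\int_{-1}^0\tilde\varphi=0$. This
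proves the claim.

{\em The nonlinear equation.} In order to keep the state pure we set
\begin{equation}
\tilde\nu=\frac{\nu+b}{|\nu+b|}\;,\qquad b=Qf+\sum_{i=1}^rt_ib_i\;,
\end{equation}
with finitely many continuous, compactly supported $b_i$ to be chosen below.
Then $\tilde\nu-\nu=Qf+{\cal R}(f,t)$, where
\begin{equation}
{\cal R}=\sum_it_ib_i+\left[(1+s)^{-1/2}-1\right](\nu+b)\;,\qquad
s=2\nu\cdot b+b\cdot b\;.
\end{equation}
As $e_1\cdot Qf=0$, the product $\nu\cdot Qf=(\nu-e_1)\cdot Qf$ decreases
rapidly. With the product estimate, $s$ is therefore a continuous polynomial
map from $H^k\times\RR^r$ to $X_{k+2}$. If $\|f\|_{L^2}+|t|$ is small, then
$\sup|s|<\frac12$. The square bracket is then $s$ times a power series that
converges in the supremum norm. So ${\cal R}$ is a smooth map from this part of
$H^k\times\RR^r$ to $X_{k+2}$. The smallness condition does not depend on $k$.

By \eqref{Tbound} and \eqref{param} the map
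\begin{equation}
\Phi(\epsilon,f,t)=\calt_\epsilon\big(Qf+{\cal R}(f,t)\big)
\end{equation}
is smooth from a neighborhood of zero in $(\epsilon,f,t)$, with $f\in L^2$, to
$L^2\times\RR$. It obeys $\Phi(\epsilon,0,0)=0$. Its first component has the
form $f+\Xi(\epsilon,f,t)$, where $\Xi$ is smooth from $H^k$ to $H^{k+1}$ for
every $k$.

The embedding $H^1[0,T]\subset L^2[0,T]$ is compact. So $\partial_f\Phi(0)$ is
a Fredholm operator, and its range is closed and of finite codimension.
Moreover $\partial_{t_i}\Phi(0)=\calt_0Pb_i$. By the density just proved, we can
choose the $b_i$ so that these vectors span a complement of that range. The
derivative with respect to $(f,t)$ is then onto and has a finite-dimensional
kernel.

We restrict $(f,t)$ to a closed complement of the kernel and apply the
implicit function theorem. It gives a solution of $\Phi=(\rho,\Delta)$ which is
smooth in $(\epsilon,\rho,\Delta)$, with $\rho\in L^2$, and which vanishes for
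$\rho=0$, $\Delta=0$. If $\rho\in H^k$, the identity
$f=\rho-\Xi(\epsilon,f,t)$ shows step by step that $f$ lies in
$H^1,\dots,H^k$ and depends smoothly on the data in these norms. For smooth
$\rho$ the difference $\tilde\nu-\nu$ thus lies in every $X_k$, and $\tilde\nu$
is a Hadamard state. We have obtained the following control property.

\medskip\noindent
{\bf (C)} {\em There is a $\delta>0$ such that \eqref{goal} is solved by a pure
Hadamard state $\tilde\nu$ whenever $\rho\in C^\infty[0,T]$ and
$|\epsilon|+\|\rho\|_{L^2}+|\Delta|<\delta$. For each $k$ the difference
$\tilde\nu-\nu\in X_k$ is a smooth function of $\epsilon$, $\rho\in H^k$ and
$\Delta$. It vanishes for $\rho=0$, $\Delta=0$.}

\section{The initial singularity}

Only the $L^2$ norm of $\rho$ has to be small in (C). This settles the problem
of the initial singularities for any value of $\hbar>0$.

Choose any smooth $m$ on $[0,T]$ and an admissible $\nu$. Choose data for $a$
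such that $y(0)\in\Omega$ and the Friedmann equation holds at $\tau=0$. For
$\alpha\ne0$ and $a'(0)\ne0$ the latter condition just fixes $a'''(0)$, see
\eqref{Hdef}. The ordinary differential equation $\delta S/\delta a=0$
determines a smooth $a$ near $\tau=0$. For small $\tau_1$ we put $\Delta=0$ and
\begin{equation}
\rho=\left[1-\chi(\tau/\tau_1)\right]
\left(\frac1\hbar\frac{\delta S}{\delta m}-\calf[m,\nu]\right).
\end{equation}
This function is smooth and $\|\rho\|_{L^2}=O(\tau_1^{1/2})$. So (C) applies,
and with the state $\tilde\nu$ all equations \eqref{sys} hold on $[0,\tau_1]$.

\medskip\noindent
{\bf (II)} {\em For $m$, $\nu$ and $a$ as above and all small $\tau_1>0$ there is
a pure Hadamard state $\tilde\nu$ for which $(a,m)$ is an exact $C^\infty$
solution on the closed interval $[0,\tau_1]$. It has the same initial energy as
$\nu$, and $\|\tilde\nu-\nu\|_0=O(\tau_1^{1/2})$.}
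\medskip

The condensate and the energy-momentum tensor now have finite derivatives of
all orders at $\tau=0$. Self-consistency places no restriction on
$m''(0),m'''(0),\dots$, because it can always be met by the rapidly decreasing
part of the Bogoliubov transformation.

\section{The loop expansion}

Let $q_c$ solve the classical equations, including the Friedmann equation, on
$[0,T]$. We call it {\em nondegenerate} if \eqref{nondeg} holds throughout and
$q_c'(0)\ne0$. We can then fix a vector $d\in\RR^2$ with
$d\cdot\calm q_c'(0)\ne0$. One velocity has to be left free because of the
Friedmann equation, so we impose the initial conditions
\begin{equation}\label{data}
q(0,\hbar)=q_c(0)\;,\qquad q'(0,\hbar)-q_c'(0)\in\RR\,d\;.
\end{equation}
We also fix a state $\nu$ that is admissible for the classical mass. A smooth
function of $(\tau,\hbar)$ will be called {\em flat} if its Taylor series in
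$\hbar$ vanishes for all $\tau\in[0,T]$.

For a smooth family $q(\tau,\hbar)$ with $q(\tau,0)=q_c$ consider the defects
\begin{equation}
{\cal D}=\frac{\delta S}{\delta q}-\hbar\,(0,\calf[m,\nu])\;,\qquad
{\cal C}=\big(\calh+\hbar\cale[m,\nu]\big)\big|_{\tau=0}\;.
\end{equation}
By section 5 they are smooth, and they vanish at $\hbar=0$. Let us add to $q$
a term $\hbar^kr(\tau,\hbar)$, with $k\ge1$ and $r$ smooth. Then $\calf$ and
$\cale$ change by $O(\hbar^k)$. This follows from their smoothness for the
two-parameter family $q+\epsilon r$, on setting $\epsilon=\hbar^k$.

The nonlocal terms and $L_1$ enter the defects with an extra factor $\hbar$.
So ${\cal D}$ changes by $\hbar^k{\cal J}r(\cdot,0)+O(\hbar^{k+1})$, where
${\cal J}=-\calm\,\partial_\tau^2+\dots$ is the classical operator linearized
at $q_c$. If $r=0$ and $r'=s\,d$ at $\tau=0$, then ${\cal C}$ changes by
$\hbar^ks\,d\cdot\calm q_c'(0)+O(\hbar^{k+1})$.

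Suppose that $q_c+\sum_{0<j<k}\hbar^jq_j$ has the defects
$\hbar^k({\cal D}_k,{\cal C}_k)+O(\hbar^{k+1})$. Subject to \eqref{data}, they
are cancelled at order $\hbar^k$ if and only if
\begin{equation}\label{rec}
{\cal J}q_k=-{\cal D}_k\;,\qquad q_k(0)=0\;,\qquad
q_k'(0)=-\frac{{\cal C}_k}{d\cdot\calm q_c'(0)}\;d\;.
\end{equation}
This is a linear differential equation of second order with a known smooth
source. It has a unique solution on all of $[0,T]$. The recursion \eqref{rec}
is order-reduced perturbation theory, and we do not claim that it converges.
We turn it into an exact solution in three steps.

First, by Borel's lemma (\cite{Hoer}, Theorem 1.2.6) there is a smooth family
$q^B(\tau,\hbar)$ with the Taylor series $q_c+\sum\hbar^kq_k$. It is obtained by
multiplying each term with a cutoff function of $\hbar$, so it obeys
\eqref{data}. Its defects are flat. We put $\calf^B=\calf[m^B,\nu]$.

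Second, we regard $\calf^B$ as a given source and solve the {\em local} system
\begin{equation}\label{local}
\frac{\delta S}{\delta q}=\hbar\,(0,\calf^B(\tau,\hbar))\;.
\end{equation}
For $\alpha\ne0$ this is a singular perturbation problem. In Appendix C we show
that for small $\hbar\ge0$ it has an exact solution $q$ on $[0,T]$ such that
$q-q^B$ is smooth and flat, and such that $q$ and $q'$ agree with $q^B$ and
$q^{B\prime}$ at $\tau=0$. For $\hbar<0$ we set $q=q^B$, which gives a smooth
family on both sides of $\hbar=0$.

Third, the remaining errors
\begin{equation}
\rho=\calf^B-\calf[m,\nu]\;,\qquad\Delta=-{\cal C}[q]/\hbar
\end{equation}
are smooth and flat. We apply (C) with $\epsilon=\hbar$. For small $\hbar$ it
yields a pure Hadamard state $\nu_\hbar$ with $\calf[m,\nu_\hbar]=\calf^B$ on
$[0,T]$ and $\calh+\hbar\cale[m,\nu_\hbar]=0$ at $\tau=0$. Together with
\eqref{local} these are the full equations \eqref{sys}. By the last part of (C),
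$\nu_\hbar-\nu$ is smooth and flat in every $X_k$.

Conversely, take any smooth family of solutions that reduces to $q_c$, obeys
\eqref{data} and has such a flat $\nu_\hbar-\nu$. By \eqref{Tbound} its defects
with respect to $\nu$ are flat. So its Taylor coefficients obey \eqref{rec}.
This completes the proof of our main result.

\medskip\noindent
{\bf (III)} {\em Let $q_c$ be a nondegenerate classical solution on $[0,T]$,
with any $T<\infty$, and let $\nu$ be admissible. For any $\alpha$ and $\ell$
there are $\hbar_0>0$ and exact solutions of \eqref{bloch}, \eqref{sys} on
$[0,T]$, for $0\le\hbar\le\hbar_0$, with the following properties.
\begin{enumerate}
\item $q(\tau,\hbar)$ is $C^\infty$ on $[0,T]\times[0,\hbar_0]$, obeys
\eqref{data}, and equals $q_c$ at $\hbar=0$.
\item The state $\nu_\hbar$ is a pure Hadamard state. In every $X_k$ the
difference $\nu_\hbar-\nu$ is smooth in $\hbar$ and is $O(\hbar^N)$ for all $N$.
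\item For all $N$ and $j$, with the $q_k$ of \eqref{rec},
\begin{equation}\label{asym}
\Big\|\,q(\cdot,\hbar)-q_c-\sum_{k=1}^N\hbar^kq_k\Big\|_{C^j[0,T]}
\le C_{Nj}\,\hbar^{N+1}\;.
\end{equation}
\end{enumerate}
Any two families of solutions with properties 1 and 2 agree to all orders in
$\hbar$.}
\medskip

For $\hbar>0$ each of these solutions is, by (I), the only one with its Cauchy
data; if $\alpha=0$ this holds as long as $y\in\Omega$. The additional data
$a''(0)$ and $a'''(0)$ of the fourth-order equation are fixed to all orders in
$\hbar$ by the classical data and the state. Finally, by \eqref{duh} and
\eqref{asym}, $n(p,\tau)$ differs by $O(\hbar)$ from the one computed in the
classical background, uniformly in $p$ and $\tau$.

\section{Conclusions}

We have shown that the renormalized equations of \cite{BP} have unique maximal
solutions, and that their initial singularities can be removed to all orders at
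any coupling. At weak coupling they have exact smooth solutions that follow a
given classical history for as long as has been prescribed. Neither the Landau
pole nor the $R^2$ term, of either sign, prevents this. It is enough to correct
the state and the higher derivative data by amounts smaller than any power of
$\hbar$. Order reduction thus approximates true solutions, with the error
estimate \eqref{asym}.

For this model we have thereby established the existence of physical solutions
in the sense of \cite{JKMS}, and their uniqueness to all orders in $\hbar$. We
have not proved the conjectures of \cite{JKMS} themselves. They concern general
spacetimes and exact uniqueness, while we assume FRW symmetry and prescribe the
state only up to flat terms. The bound $\hbar_0$ depends on $T$, $q_c$ and
$\nu$, and we have not estimated it. We make no claim of stability, since an
arbitrary small change of the data can be expected to excite the runaway modes.
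Analytic states other than the in-vacuum are not covered directly, although
each of them is a limit of admissible ones.

The proof of (C) uses little beyond the large momentum expansion of the modes
and their analyticity in $p$. It would be interesting to extend it to scalar
fluctuations and to homogeneous electric fields.

\appendix

\section{The modes at large momenta}

We begin with the kernel \eqref{Gdef}, for $m\in C^1$. Let $v$ solve
\eqref{bloch} with $v(s)=e_2$, and let $\eta=v_3=O_p(\tau,s)_{32}$. From
$pv_1'=-m\eta'$ we get $pv_1=-m\eta+\int_s^\tau m'\eta$. Moreover
$\eta''+4p^2\eta=4m\,pv_1$, with $\eta(s)=0$ and $\eta'(s)=2p$. Thus
$\eta=\eta_0+p^{-1}I\eta$, where $\eta_0=\sin2p(\tau-s)$ and
\begin{equation}
(I\eta)(\tau)=-2\int_s^\tau\!dt\,\sin2p(\tau-t)
\left[m^2(t)\eta(t)-m(t)\int_s^tm'\eta\right].
\end{equation}
One iteration gives $\eta=\eta_0+p^{-1}I\eta_0+p^{-2}I^2\eta$, with
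$|\eta|\le1$. Explicitly,
\begin{align}
I\eta_0={}&\cos2p(\tau-s)\int_s^\tau m^2
-\int_s^\tau\!dt\,m^2(t)\cos2p(\tau+s-2t)\nonumber\\
&+2\int_s^\tau\!dt\,\sin2p(\tau-t)\,m(t)\int_s^tm'\eta_0\;.
\end{align}
In the last two terms the factors multiplying the explicit trigonometric
functions are bounded in $C^1$, uniformly in $p$. An integration by parts shows
that these terms are $O(1/p)$. Hence, for $p\ge1$,
\begin{equation}\label{eta}
\eta-\eta_0=\frac{\cos2p(\tau-s)}p\int_s^\tau m^2+O(p^{-2})\;.
\end{equation}
$I$ is a bounded quadratic expression in $m\in C^1$, and $\eta$ obeys
\eqref{duh}. So the remainder is also Lipschitz in $m$ on bounded subsets of
$C^1$, with a constant $O(p^{-2})$.

With $t=\tau-s$, the integral of the first term of \eqref{eta} over
$[1,\Lambda]$ is $[{\rm Ci}(2\Lambda t)-{\rm Ci}(2t)]\int_s^\tau m^2$. It
converges uniformly, because $x\,{\rm Ci}(x)$ is bounded and
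$\int_s^\tau m^2=O(t)$. The range $p\le1$ is covered by $|\eta|\le1$ and
\eqref{duh}. This proves the properties of $G$ used in section 4.

We turn to \eqref{wkb}. With $A_iv=e_i\times v$ the mode equation is
$v'=2(pA_1+\bar mA_3)v$. The matrix $A_1$ has the simple eigenvalues $iz$, with
$z=0,\pm1$. Its eigenvectors are $e_1$, $e_+$ and $e_+^*$. The spectral
projectors $\Pi_z$ obey
\begin{equation}\label{offdiag}
\Pi_zA_3\Pi_z=0\;,
\end{equation}
since $A_3e_1=e_2$ and $A_3e_+=-ie_1$. The ansatz
$v=e^{2izp(\tau+1)}\sum_jY_jp^{-j}$, with $Y_0$ the eigenvector, leads to
\begin{equation}\label{Yrec}
2(A_1-iz)Y_{j+1}=Y_j'-2\bar mA_3Y_j\;.
\end{equation}
For $j=0$ this is solvable by \eqref{offdiag}. In general it determines
$(1-\Pi_z)Y_{j+1}$. The solvability of the next equation,
$\Pi_zY_{j+1}'=2\bar m\,\Pi_zA_3(1-\Pi_z)Y_{j+1}$, then gives $\Pi_zY_{j+1}$ by
an integration from $\tau=-1$. All $Y_j$ are smooth, and for $j\ge1$ they vanish
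near $\tau=-1$.

The sum truncated at $j=J$ therefore has the correct initial value. It solves
the equation up to a source $O(p^{-J})$. As $O_p$ is orthogonal, the error is
$O(p^{-J})$. The same holds for its $\epsilon$ derivatives, because the
$\epsilon$ derivatives of the generator do not contain $p$. Each $\tau$
derivative costs at most one factor $p$.

For $z=1$ the first component of \eqref{Yrec} with $j=0$ gives
$e_1\cdot Z_1=-\bar m$. For $z=0$ one finds on $[0,T]$
\begin{gather}
N_0=e_1\;,\quad N_1=(0,0,m)\;,\quad N_2=\tfrac12(-m^2,m',0)\;,\quad
N_3=(0,0,-\tfrac14w)\;,\nonumber\\
N_4=\tfrac18\,(2mw-m'^2-m^4,\,-w',\,0)\;.
\end{gather}
This yields \eqref{n3} and \eqref{Bn}. By \eqref{crude}, the part $\nu-e_1$ of
the state does not contribute to the expansion.

\section{The transformation kernel}

We use the transformation kernel known from inverse spectral theory \cite{LS},
and derive the form in which we need it. Put $t=\tau+1$ and expand
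$O_p(\tau,-1)$ in its Dyson series with respect to $2\bar mA_3$. In the term of
order $j\ge1$, with the times $-1=s_0<s_1<\dots<s_j<s_{j+1}=\tau$, insert
$e^{2psA_1}=\sum_ze^{2izps}\Pi_z$. By \eqref{offdiag} only those sequences
$z_0,\dots,z_j$ contribute in which neighbors are different. There are
$3\cdot2^j$ of them. Each depends on $p$ only through $e^{2ipx}$, where
\begin{equation}
x=\sum_{i=0}^jz_i(s_{i+1}-s_i)\;,\qquad|x|\le t\;,\qquad
\left|\frac{\partial x}{\partial s_j}\right|=|z_{j-1}-z_j|\ge1\;.
\end{equation}
So we may use $x$ in place of $s_j$ as an integration variable. The resulting
density in $x$ is bounded by $C(4\sup|\bar m|)^jt^{j-1}/(j-1)!$, which is
summable. Hence
\begin{equation}
e_3\cdot O_p(\tau,-1)e_+=e^{2ipt}+\int_{-t}^t\!dx\,\Theta(t,x)\,e^{2ipx}\;,
\end{equation}
with a bounded measurable kernel $\Theta$ that does not depend on $p$.

Equation \eqref{orth} now says that the Fourier transform of a compactly
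supported $L^2$ function vanishes. For almost all $x\in(0,T+1)$ this gives
\begin{equation}
\tilde\varphi(x-1)+\int_x^{T+1}\!dt\,\Theta(t,x)\,\tilde\varphi(t-1)=0\;.
\end{equation}
This is a homogeneous Volterra equation with a bounded kernel. By Gronwall's
inequality $\tilde\varphi=0$.

\section{The higher curvature term}

We solve \eqref{local} by the standard separation of fast and slow variables
\cite{Was}. Let $\alpha\ne0$, $x=(q,q')$ and $Y=a''/a^2$. The variation of
$(a''/a)^2$ with respect to $a$ is $2(Y''-aY^2)$. Let $\calm_\hbar$ be the
velocity Hessian of $L_0+\hbar\ell$, and let $v=\calm_\hbar^{-1}(1,0)$. Near the
classical orbit and for small $\hbar$ this is well defined, and $v_a\ne0$ by
\eqref{Maa}. Then \eqref{local} has the form
\begin{equation}
q''=\gamma(x,\tau,\hbar)+2\hbar\alpha\,(Y''-aY^2)\,v\;,
\end{equation}
with a smooth $\gamma$. Together with $a''=a^2Y$ it is equivalent to
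\begin{equation}\label{slowfast}
q''=\gamma+(a^2Y-\gamma_a)\frac v{v_a}\;,\qquad
\hbar Y''=\hbar aY^2+\frac{a^2Y-\gamma_a}{2\alpha v_a}\equiv\Gamma\;.
\end{equation}
We write the first equation as $x'=f(x,Y,\tau,\hbar)$. With
$\epsilon=\sqrt\hbar$ and $U=(x,Y,Z)$, where $Z=\epsilon Y'$, the system becomes
\begin{equation}
\epsilon\,U'=(\epsilon f,\,Z,\,\Gamma)\;.
\end{equation}
The family $q^B$ provides a smooth $U^B(\tau,\epsilon)$ that solves it up to a
flat error. At $\epsilon=0$ the Jacobian of the right hand side along $U^B$ is
\begin{equation}
\begin{pmatrix}0&0&0\\0&0&1\\\Gamma_x&\Gamma_Y&0\end{pmatrix},\qquad
\Gamma_Y=\frac{a^2}{2\alpha v_a}\ne0\;.
\end{equation}
Its kernel consists of the vectors
$(\delta x,-\Gamma_x\delta x/\Gamma_Y,0)$. The plane $\delta x=0$ is an
invariant complement, and $\Gamma_Y$ has a fixed sign on $[0,T]$. So a real
change of basis $\Sigma(\tau)$, smooth in $\tau$, brings the Jacobian to the
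form $A=0_4\oplus A_f$. Here
$A_f={\rm diag}(-\sqrt{\Gamma_Y},\sqrt{\Gamma_Y})$ if $\Gamma_Y>0$, and $A_f$ is
antisymmetric if $\Gamma_Y<0$.

We put $U=U^B+\Sigma X$. The first four components of $X$ are $x-x^B$, and
\begin{equation}\label{X}
X'=\epsilon^{-1}AX+CX+\epsilon^{-1}{\cal N}(X,\tau,\epsilon)+r\;.
\end{equation}
The matrix $C(\tau,\epsilon)$ is smooth, ${\cal N}$ is smooth and $O(|X|^2)$,
and $r$ is flat. We require all components of $X$ to vanish at $\tau=0$, with
one exception. If $\Gamma_Y>0$, the growing component has to vanish at $\tau=T$
instead.

We use the norm $\sup e^{-\sigma\tau}|X|$, where $|X|$ is the maximum of the
Euclidean norms of the blocks. On the blocks that are integrated forward the
propagator of $\epsilon^{-1}A$ has norm at most one. On these blocks the Green
operator of $\partial_\tau-\epsilon^{-1}A$ thus has norm at most $1/\sigma$. On
the growing component its norm is at most
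$(\min\sqrt{\Gamma_Y}/\epsilon-\sigma)^{-1}$, which is below $1/\sigma$ for small
$\epsilon$.

Fix $\sigma>4\sup|C|$. For small $\epsilon$ the integral form of \eqref{X} maps
the ball of radius $\epsilon^2$ into itself and contracts it by a factor
$\frac14+O(\epsilon)$. Its fixed point is bounded by a multiple of $\sup|r|$, so
it is $O(\epsilon^N)$ for all $N$. By the implicit function theorem it is smooth
for $\epsilon>0$.

The derivative $\partial_\epsilon^lX$ solves the linearized boundary value
problem. By the same estimate, the inverse of that problem is bounded uniformly
in $\epsilon$. The source consists of $\partial_\epsilon^lr$ and of terms bounded
by a multiple of $\epsilon^{-l-1}\sum_{j<l}|\partial_\epsilon^jX|$. By induction
all $\epsilon$ derivatives are $O(\epsilon^N)$ for all $N$. Equation \eqref{X}
extends this to the mixed derivatives with respect to $\tau$.

Since $\partial_\hbar=(2\epsilon)^{-1}\partial_\epsilon$, the difference $q-q^B$
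is smooth in $(\tau,\hbar)$ up to $\hbar=0$ and is flat. By construction
$x(0)=x^B(0)$. For $\alpha=0$ the same argument applies with $U=x$ and $A=0$.

\end{document}
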